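# A trace proof of Voisin's theorem on the Chow groups of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a variety with trivial Chow groups. Suppose that the vanishing cohomology of a general very ample hypersurface is nonzero and parameterized by cycles of dimension $c$. Voisin proved that every smooth member $Y$ of the linear system then has trivial Chow groups in dimensions less than $c$. We give a one-page proof. In place of a cohomological decomposition of the diagonal, it uses one number attached to one subvariety of $Y\times Y$. The same proof shows, with no hypothesis on the Chow groups of $X$, that $CH_i(Y)\to CH_i(X)$ is injective for $i<c$.

## 1. Statements

We work over $\mathbb C$. Cycles, Chow groups and cohomology have rational coefficients.

Let $X$ be a smooth connected projective variety of dimension $m+1\ge 2$, and let $L$ be a very ample line bundle on $X$. For a smooth member $j:Y\hookrightarrow X$ of $|L|$, put
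$$H(Y)=\ker\bigl(j_*:H^m(Y)\to H^{m+2}(X)\bigr)=\bigl(j^*H^m(X)\bigr)^\perp .$$
This is the vanishing cohomology. It is the group written $H^m(Y,\mathbb Q)_{prim}$ in [V2]; see the proof of Lemma 1.1 there. The intersection form is nondegenerate on $H(Y)$, by the hard Lefschetz theorem [V3, Proposition 2.27].

Fix an integer $c\geq 1$. (For $c\le 0$ the statements below are empty.)

**Theorem A** (Voisin [V2, Theorem 0.6]). *Assume that the cycle class map of $X$ is injective. Assume that, for general $Y\in|L|$, the space $H(Y)$ is nonzero and parameterized by cycles of dimension $c$. That is, there are a smooth projective variety $T$ of dimension $m-2c$, a class $P\in CH^{m-c}(T\times Y)$ and a rational number $N\ne0$ such that*
$$\langle P^*\alpha,P^*\beta\rangle_T=N\langle\alpha,\beta\rangle_Y\qquad\text{for all }\alpha,\beta\in H(Y).$$
*Then, for every smooth $Y\in |L|$ and every $i<c$, the cycle class map $CH_i(Y)\to H^{2m-2i}(Y)$ is injective.*

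Voisin's definition also asks that $P^*$ be injective on $H(Y)$. This follows from the displayed identity.

We prove a stronger statement. Choose bases $(e_a)$ and $(e'_a)$ of $H(Y)$ that are dual for the intersection form, with $\langle e_a,e'_a\rangle=1$. The **trace** of an $m$-cycle $Z$ on $Y\times Y$ is
$$\tau(Z)=\int_Z\ \sum_a e_a\times e'_a\ \in\mathbb Q .$$
The class $\sum_a e_a\times e'_a$ does not depend on the bases. Call $Z$ **thin** if it is supported on $W\times Y$ for some closed subset $W\subset Y$ of dimension at most $m-c$.

**Theorem B.** *Make no assumption on the Chow groups of $X$. Suppose that, for very general $Y\in|L|$, some thin $m$-cycle on $Y\times Y$ has nonzero trace. Then, for every smooth $Y\in|L|$ and every $i<c$, the map $j_*:CH_i(Y)\to CH_i(X)$ is injective.*

## 2. Earlier proofs, and what is new

In [V1], Voisin obtained the conclusion of Theorem A from a coniveau hypothesis, assuming the Lefschetz standard conjecture. Her unconditional proof of Theorem A in [V2] has four stages.

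1. The hypothesis is converted into a decomposition of $[\Delta_Y]$ in $H^{2m}(Y\times Y)$. This uses Lewis's theorem that the cohomology of $X$ is algebraic, an analysis of Künneth components, and extra correcting cycles when $m$ is even (Lemma 1.1, Corollary 1.2).
2. The pair $(T,P)$ is spread out over the family, and then so are the correcting cycles (Lemma 1.4, Corollary 1.5).
3. The decomposition is lifted to rational equivalence, using a compactification of the blown-up fibre square of the family (Lemma 1.3, Proposition 1.6).
4. The conclusion is drawn for general $Y$, and then extended to all smooth $Y$ by specializing supports.

The stratification argument of Fu, Laterveer and Vial [FLV, §2.1] makes the blow-up in stage 3 unnecessary. The shortest earlier proof I know is Voisin's with this shortcut, and it retains stages 1, 2 and 4.

Laterveer, Nagel and Peters [LNP] generalize Theorem A to ambient varieties that have a finite-dimensional motive and satisfy the Lefschetz standard conjecture. They also decompose the diagonal in cohomology, and then apply Voisin's Proposition 1.6 and Kimura's nilpotence theorem.

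**The new point is that no decomposition in cohomology is needed.** A single inequality $\tau(Z)\neq0$ suffices. This has three consequences.

- Stage 1 disappears, together with Lewis's theorem and the distinction between even and odd $m$. The trace vanishes on all the error terms that this stage has to identify and prove algebraic.
- Since $\tau$ is linear, we may take $Z$ to be one irreducible subvariety. Stage 2 then involves only one flat family.
- The parameter space of this family is proper over the space of smooth hypersurfaces. All smooth $Y$ are therefore treated at once, and no separate passage from general to special members is needed.

To my knowledge Theorem B is also new. It assumes nothing about the Chow groups, the motive or the standard conjectures for $X$.

Three ideas are borrowed. Spreading a cycle and pushing it down from a multisection is Voisin's idea [V1]. Step 3 below is her computation on the fibre square, in the stratified form of [FLV]. The action of a thin cycle in Step 4 goes back to Bloch and Srinivas [BS]. All three are carried out here, and the proofs quote only textbook facts.

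## 3. Proofs

### Theorem B implies Theorem A

Let $Y$ be general. Using the projections of $T\times Y\times Y$, set
$$Z=pr_{23*}\bigl(pr_{12}^*P\cdot pr_{13}^*P\bigr)\in CH_m(Y\times Y).$$
The cycle $P$ has dimension $m-c$. The class $Z$ has a representative on $W\times Y$, where $W$ is the image in $Y$ of the support of $P$. This representative is thin. By the projection formula,
$$\tau(Z)=\sum_a\langle P^*e_a,P^*e'_a\rangle_T=N\dim H(Y)\ne0 .$$
So Theorem B applies.

Now let $Y$ be any smooth member, and let $z\in CH_i(Y)$ be homologically trivial, with $i<c$. Then $j_*z$ is homologically trivial, hence zero by the assumption on $X$. Theorem B gives $z=0$. ∎

### Proof of Theorem B

Let $B\subset H^0(X,L)$ be the open set of sections $b$ that define a smooth hypersurface $Y_b$. Put
$$Q=\{(b,x,y)\in B\times X\times X:\ b(x)=b(y)=0\}.$$
It is smooth and projective over $B$, with fibres $Y_b\times Y_b$.

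**Step 1. A flat family of thin cycles with nonzero trace.**

Consider the triples $(b,W,Z)$, where $W\subset Y_b$ and $Z\subset W\times Y_b$ are closed subschemes with $\dim W\le m-c$ and $\dim Z=m$. By the theory of relative Hilbert schemes [G], they are parameterized by countably many irreducible varieties, each projective over $B$. Those that do not surject onto $B$ miss a very general point $b$.

For very general $b$, the hypothesis and the linearity of $\tau$ give an integral thin subvariety $Z\subset Y_b\times Y_b$ with trace $\tau_0\neq0$. The corresponding triple therefore lies on an irreducible parameter variety $S$ for which $f:S\to B$ is proper and surjective.

Let $q:\mathcal Z\to S$ be the universal flat family of the subschemes $Z_t$, and let $g:\mathcal Z\to Q$ be the natural proper map. One fibre of $q$ is integral, hence so is the general fibre [EGA, 12.2.4]. By flatness, all fibres then have pure dimension $m$.

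Every cycle $[Z_t]$ is thin by construction. Its cohomology class is locally constant in $t$, because the family is flat. The class $\sum e_a\times e'_a$ is also locally constant, because parallel transport preserves $H(Y_b)$ and its intersection form. Since $S$ is connected,
$$\tau([Z_t])=\tau_0\qquad\text{for all }t\in S.$$

**Step 2. Average the family.**

Choose a cycle $\sigma$ on $S$ of dimension $\dim B$ with $f_*\sigma=[B]$. For example, take the closure of a closed point of the generic fibre of $f$, divided by its degree. Put
$$\Gamma=g_*q^*\sigma\in CH^m(Q).$$

Fix **any** $b\in B$, and write $Y=Y_b$. As $B$ is smooth, every morphism $M\to B$ has a Gysin map
$$CH_{k+\dim B}(M)\to CH_k(M_b),\qquad \xi\mapsto\xi_b .$$
These maps commute with proper push-forward and flat pull-back, and they are the ordinary restriction when $M\to B$ is smooth [F, §10.1, Proposition 10.1].

Thus $\sigma_b$ is represented by a zero-cycle $\sum n_t[t]$ on $f^{-1}(b)$ with $\sum n_t=1$, and $\Gamma_b=\sum n_t[Z_t]$. Hence
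$$\Gamma_b\text{ is represented by a thin cycle, and }\ \tau(\Gamma_b)=\tau_0\ne0. \tag{1}$$

**Step 3. Up to a cycle from $X\times X$, the average is a multiple of the diagonal.**

Let $D\subset Q$ be the locus $x=y$. It is smooth over $B$ and irreducible of codimension $m$.

Since $L$ is very ample, two distinct points impose two independent linear conditions on $H^0(X,L)$. So $Q\setminus D$ is an open subset of a vector bundle over $(X\times X)\setminus\Delta_X$. Restriction to an open subset and pull-back to a vector bundle are surjective on Chow groups [F, Propositions 1.8 and 1.9]. Therefore $\Gamma$ agrees on $Q\setminus D$ with the pull-back of some $\gamma\in CH^m(X\times X)$.

By the localization sequence [F, Proposition 1.8], the difference on $Q$ is $\lambda[D]$ for some $\lambda\in\mathbb Q$. Restricting to the fibre over $b$ gives
$$\Gamma_b=\lambda\,\Delta_Y+(j\times j)^*\gamma\qquad\text{in }CH^m(Y\times Y). \tag{2}$$

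**Step 4. Take the trace of (2), then let (2) act.**

We have $\tau(\Delta_Y)=\dim H(Y)$. Since $j_*e_a=0$, we also have
$$\tau\bigl((j\times j)^*\gamma\bigr)=\int_\gamma\ \sum_a j_*e_a\times j_*e'_a=0 .$$
So (1) and (2) give $\lambda\dim H(Y)=\tau_0$. In particular $\lambda\ne0$.

Let $z\in CH_i(Y)$ satisfy $j_*z=0$, with $i<c$. By (1), $\Gamma_b$ is represented on $W\times Y$ for some $W$ with $i+\dim W<m$. By Chow's moving lemma [F, §11.4], $z$ has a representative disjoint from $W$, so $(\Gamma_b)_*z=0$. Now (2) and the projection formula give
$$0=(\Gamma_b)_*z=\lambda z+j^*\gamma_*j_*z=\lambda z .$$
Hence $z=0$. ∎

## 4. Two remarks

Neither remark is used above.

**An example.** Let $Y\subset\mathbb P^3$ be a smooth quadric, with hyperplane class $h$ and lines $\ell,\ell'$ from the two rulings. Take $c=1$. The space $H(Y)$ is spanned by $\ell-\ell'$, and the thin subvariety $\ell\times\ell$ has trace $-\tfrac12$. Monodromy exchanges the rulings, and (2) becomes
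$$\tfrac12(\ell\times\ell+\ell'\times\ell')=-\tfrac12\Delta_Y+\tfrac12\,h\times h+\tfrac14\,(h^2\times Y+Y\times h^2).$$
Here $\lambda=-\frac12=\tau_0/\dim H(Y)$, as Step 4 predicts.

**The trace condition is also necessary.** Suppose that $2c\le m$, that $H(Y)\ne0$, and that the cycle class map is injective on $CH_i(Y)$ for all $i<c$. The generalized Bloch–Srinivas decomposition [V3, Theorem 10.29] gives
$$\Delta_Y=Z_0+\dots+Z_{c-1}+Z'\qquad\text{in }CH^m(Y\times Y),$$
where $Z'$ is thin and $Z_i$ is supported on $Y\times W_i$ with $\dim W_i=i$. Since $2i<m$, we have $H^m(W_i)=0$, so $\tau(Z_i)=0$. Hence $\tau(Z')=\dim H(Y)\ne0$.

So when $X$ has trivial Chow groups, $H(Y)\neq0$ and $2c\le m$, the hypothesis of Theorem B is equivalent to the conclusion of Theorem A.
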